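\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\N}{\nabla}
\newcommand{\gw}{\omega}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\Cb}{C^\infty_b}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Generalized K\"ahler-Ricci flow on complete surfaces]{Generalized K\"ahler-Ricci flow on complete nondegenerate generalized K\"ahler surfaces}
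\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove long time existence of the generalized K\"ahler-Ricci flow on complete, uniformly nondegenerate four-manifolds of bounded geometry. If the injectivity radius is positive and the angle function differs from a constant by an $L^2$ function, the flow converges smoothly to a complete hyperK\"ahler structure. No K\"ahler background or model at infinity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A generalized K\"ahler structure on a connected manifold $M$ is a metric $g$ with two orthogonal complex structures $I,J$ such that $d^c_I\gw_I=H=-d^c_J\gw_J$ and $dH=0$ \cite{GHR,Gua}. The tensor $\sigma=g^{-1}[I,J]$ is the real part of a holomorphic Poisson tensor for both $I$ and $J$ \cite{AGG,Hit}, and the structure is \emph{nondegenerate} if $\sigma$ is invertible. Joyce produced examples by taking two complex structures of a hyperK\"ahler metric and moving one of them by a Hamiltonian isotopy of $\sigma^{-1}$ (see \cite{AGG}). One can try to undo such a deformation using the generalized K\"ahler-Ricci flow (GKRF) of Streets and Tian \cite{STGK},
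\begin{equation}\label{GKRF}
\del_t g=-2\Rc+\tfrac12\HH,\quad \del_tH=\Delta_dH,\quad
\del_tI=L_{\theta_I^\sharp}I,\quad \del_tJ=L_{\theta_J^\sharp}J .
\end{equation}
Here $\HH_{ij}=H_{ikl}H_j{}^{kl}$ and $\theta_I,\theta_J$ are the Lee forms.

Streets \cite{SND} proved that on a \emph{compact} nondegenerate four-manifold the flow exists for all time and subconverges, in the sense of currents, to a weak hyperK\"ahler structure. Apostolov and Streets \cite{AS} extended this to compact hyperK\"ahler backgrounds of any dimension. Apostolov, Fu, Streets and Ustinovskiy \cite{AFSU} proved smooth convergence when the deformation class contains a fixed point. The compact case is now settled. Streets \cite[Theorem 1.3]{SK} has shown that pluriclosed flow converges on every compact K\"ahler manifold with $c_1=0$, and a theorem of Chen and Zheng \cite{CZ} implies that compact nondegenerate generalized K\"ahler manifolds are K\"ahler.

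These results on the flow compare it with a K\"ahler metric in the same cohomology class, and that metric is obtained from compactness. There are also complete noncompact nondegenerate structures, such as Joyce deformations of gravitational instantons and the solitons of \cite{SU}. In this paper we remove compactness from the theorem of \cite{SND}. In dimension four put
\[
p=\tfrac14\tr(IJ),\qquad \mu=\log\frac{1+p}{1-p},
\]
so that nondegeneracy means $|p|<1$. We say that $(g,I,J)$ has \emph{bounded geometry} if $g$ is complete and the curvature, $H$, and all their covariant derivatives are bounded. This places no condition on the injectivity radius.

\begin{thm}\label{main}
Let $(M^4,g,I,J)$ be a nondegenerate generalized K\"ahler manifold of bounded geometry.
\begin{enumerate}
\item If $|\N\mu|$ is bounded, in particular if $\sup|p|<1$, then GKRF with this initial data exists for all time, with bounded geometry on compact time intervals.
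\item Suppose that the injectivity radius is positive and that $p-p_\infty\in L^2$ for a constant $p_\infty\in(-1,1)$. Then the flow exists for all time, and in the $I$-fixed gauge $(g_t,J_t)$ converges uniformly on $M$, with all derivatives. The limit $g_\infty$ is a complete hyperK\"ahler metric for which $I$ and $J_\infty$ are parallel. It is uniformly equivalent to $g$, and $g_\infty-g\in L^2$.
\end{enumerate}
\end{thm}

An isoperimetric inequality allows other exponents, gives a rate, and identifies the initial structure as a Joyce deformation.

\begin{thm}\label{iso}
Let $(M^4,g,I,J)$ be a noncompact nondegenerate generalized K\"ahler manifold with bounded geometry and positive injectivity radius. Suppose that all bounded smooth domains $U$ satisfy
\begin{equation}\label{isop}
\Vol(U)\le C(1+\Vol(U))^{1/\nu}\Area(\del U),
\end{equation}
and that $p-p_\infty\in L^k$, where $|p_\infty|<1$ and $1\le k<\nu$. Then in the $I$-fixed gauge the flow converges to a complete hyperK\"ahler structure $(g_\infty,I,J_\infty)$, and for all $j$ and $t\ge1$,
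\[
\|g_t-g_\infty\|_{C^j(M)}\le C_j\,t^{-(\nu-k)/2k}.
\]
Moreover $J=\psi^*J_\infty$, where $\psi$ is the $C^\infty$ limit of a $\sigma^{-1}$-Hamiltonian isotopy.

For $k=\nu=3$ convergence can fail: there is such a structure on $\mathbb R^4$ for which $g_t$ is unbounded at the origin as $t\to\infty$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The $I$-fixed gauge is recalled in \S\ref{flowsec}.
\item The hypotheses of Theorem \ref{main} are automatic on compact manifolds. So it contains \cite[Theorem 1.1]{SND}, together with the smooth convergence which follows in that case from \cite{SK}.
\item Theorem \ref{main}(2) needs no Sobolev inequality, volume growth or pointwise decay rate. For comparison, the convergence theorem of Chau and Tam \cite{CT} for noncompact K\"ahler-Ricci flow assumes a Sobolev inequality and faster than quadratic decay of the Ricci potential.
\item Theorem \ref{iso} applies to metrics uniformly equivalent to an ALE, ALF or ALG gravitational instanton, with $\nu=4,3,2$, whenever $p-p_\infty=O(r^{-1-\epsilon})$.
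\end{enumerate}
\end{rmk}

We leave two questions open. The exponent $2$ in Theorem \ref{main}(2) cannot be replaced by $3$, but without \eqref{isop} we do not know what happens in between. We also do not treat higher dimensions. The proof uses that the norm of a $(2,0)$-form on a surface depends only on the volume form.

The main task is to bound $S=\tr_{g_t}g_0$. By the Schwarz lemma it is enough to bound a potential $f$ which solves a heat equation with source comparable to $S$. Following \cite{SBI} we write $\gw_t=\hat\gw+(d\gb)^{1,1}+dd^cf$. A Green's function estimate from \cite{SK} then bounds $f$ in terms of $\sup|\gb|\sqrt{\log\sup S}$. Since our $\hat\gw$ is not K\"ahler, the equation for $\gb$ has an unbounded source and the usual maximum principle is lost. However, this source is the divergence of a bounded tensor, and we control it by an integration by parts estimate for the heat kernel. For large times $\gb$ need not stay bounded. We therefore restart the decomposition, using an energy inequality to keep the new background positive, and average over the time of restart. The averaging supplies the small constant which closes the estimate.

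Section \ref{background} contains conventions and general facts on the flow. Section \ref{nondeg} treats nondegenerate surfaces and proves two static inequalities. The a priori estimates are in \S\ref{estimates}, and the theorems are proved in \S\ref{proofs}.

\section{Background}\label{background}

\subsection{Notation and conventions}

Let $(M^4,g,I)$ be Hermitian, with $\gw=g(I\cdot,\cdot)$. We set $I\ga=-\ga\circ I$ for $1$-forms, $d^cu=Idu$, $\dv=-d^*$ and $\Delta_d=-(dd^*+d^*d)$. The trace $\Lambda$ and the Lee form $\theta$ are defined by $\gamma\wedge\gw=(\Lambda\gamma)\,dV$ and $d\gw=\theta\wedge\gw$. Thus $\Lambda\gw=2$ and $H=\pm\star\theta$. From $\star(\ga\wedge\gw)=I\ga$ one obtains
\begin{equation}\label{basic}
\begin{gathered}
\Lambda d\ga=-\dv(I\ga)+O(|\theta||\ga|),\qquad \Lambda dd^cu=\Delta u-\langle\theta,du\rangle,\\
d^*(u\gw)=-d^cu-uI\theta .
\end{gathered}
\end{equation}
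We write $\gamma^{\circ}$ for the $(2,0)+(0,2)$ part of a $2$-form $\gamma$. The self-dual part of $\gamma$ is $\frac12(\Lambda\gamma)\gw+\gamma^\circ$. The norm of $\gamma^\circ$ depends on the Hermitian metric only through its volume form.

Fix initial data $(g_0,I,J_0)$ of bounded geometry. Let $\Cb$ denote the tensors which are bounded, together with each of their derivatives, with respect to $g_0$. Every point is the image of $0$ under a local biholomorphism from $B_3\subset\mathbb C^2$ to $M$ under which $g_0$ is uniformly equivalent to the Euclidean metric $g_E$ and uniformly bounded in each $C^j$ (cf.\ \cite{TY}). We call these maps \emph{charts}. If the injectivity radius is positive we take them to be injective.

\subsection{The flow on complete manifolds}\label{flowsec}

Pulling back \eqref{GKRF} by the diffeomorphisms which make $I$ constant gives the \emph{$I$-fixed gauge}, which we use throughout. In this gauge $g_t$ solves pluriclosed flow \cite{STPCF,STGK},
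\begin{equation}\label{PCF}
\del_tg_{i\bar j}=-2\Rc^{(2)}_{i\bar j}+2Q_{i\bar j}
=2g^{k\bar l}\del_k\del_{\bar l}g_{i\bar j}+g^{-1}*g^{-1}*\del g*\delb g .
\end{equation}
Here $\Rc^{(2)}$ is the second Chern-Ricci tensor, and $Q\ge0$ is quadratic in the Chern torsion. Put $D_t=\del_t+L_{\theta^\sharp}$. Then
\[
D_tg=-2\Rc+\tfrac12\HH,\qquad \del_tJ=-2L_{\theta^\sharp}J,
\]
and the heat operator on functions is $\square=D_t-\Delta=\del_t-\Lambda dd^c$.

\begin{lemma}\label{short}
There is a unique maximal solution of GKRF, on an interval $[0,T)$, such that on compact subintervals $g_t$ is bounded in $\Cb$ and uniformly equivalent to $g_0$. It depends continuously on the initial data in $\Cb$. If these bounds are uniform on $[0,T)$, then $T=\infty$.
\end{lemma}

\begin{proof}
For the strictly parabolic system \eqref{PCF} this is standard Schauder theory in the charts (cf.\ \cite[\S5]{Lee}). The form $dd^c\gw$ satisfies a homogeneous linear parabolic equation, so it remains zero. Now argue as in \cite{STGK}. Solve \eqref{PCF} for both $I$ and $J$, and pull back by the flows of the Lee vector fields, which are bounded. This gives two solutions of the first two equations of \eqref{GKRF} with the same initial data. They agree by DeTurck's argument, which is valid in $\Cb$.
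\end{proof}

For $s\le t$, let $P_{s,t}u$ be the value at time $t$ of the bounded solution of $\square v=0$ with $v_s=u$. The functional $u\mapsto P_{s,t}u(x)$ is integration against a probability measure. For smooth families $u_r$ in $\Cb$ we have
\begin{equation}\label{duhamel}
\del_rP_{r,t}u_r=P_{r,t}(\square u)_r .
\end{equation}
Let $S_t=\Lambda_t\gw_0$. Then $|\ga|^2_{g_t}\le S_t|\ga|^2_{g_0}$ for $1$-forms, and $\Lambda_0\gw_t=S_t\,dV_t/dV_0$.

\begin{lemma}\label{regularity}
We have $\square\log S\le CS$, with $C$ depending only on the initial data. If on $[0,T)$ the metrics $g_t$ are uniformly equivalent to $g_0$ and $|\theta|$ is bounded, then $g_t$ is bounded in $\Cb$ uniformly on $[0,T)$.
\end{lemma}

\begin{proof}
Let $\Upsilon$ be the difference of the Chern connections of $g_t$ and $g_0$. The Chern-Lu computation \cite[Lemma 6.2]{SBI} gives $\square S\le-2|\Upsilon|_*^2+CS^2$, where $|\cdot|_*$ uses $g_0$ on the upper index and $g_t$ on the others. The first claim follows since $|\del S|^2\le S|\Upsilon|^2_*$.

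The second claim is Calabi's estimate. Let $D$ be the full Chern derivative of $g_t$. The torsion is bounded, and it differs from that of $g_0$ by the skew part of $\Upsilon$. Hence \eqref{PCF} and the Bianchi identity give
\[
(\del_t-2g^{k\bar l}D_kD_{\bar l})\Upsilon=O(|D\Upsilon|+|\Upsilon|+1).
\]
In $\square|\Upsilon|^2$, the $\Rc^{(2)}$ terms from $\del_tg$ cancel those from commuting derivatives. Therefore
\[
\square|\Upsilon|^2\le-c|D\Upsilon|^2+C|\Upsilon|(|D\Upsilon|+|\Upsilon|+1)\le C(1+|\Upsilon|^2).
\]
The maximum principle for $|\Upsilon|^2+C'S$, with $C'$ large, bounds $\Upsilon$. Each component of \eqref{PCF} is now a uniformly parabolic equation with bounded right side. The Krylov-Safonov, $L^q$ and Schauder estimates in the charts finish the proof.
\end{proof}

\section{Nondegenerate generalized K\"ahler surfaces}\label{nondeg}

\subsection{The associated symplectic forms}

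We recall some facts from \cite{AGG,SND,AS}. Let $(g,I,J)$ be nondegenerate, and set
\[
q=\sqrt{1-p^2},\qquad K_2=q^{-1}(J+pI),\qquad K_0=IK_2 .
\]
Then $I,K_2,K_0$ satisfy the quaternion relations, and $[I,J]=2qK_0$. The form $\Omega=q^{-1}\gw_{K_0}$ is a constant multiple of $\sigma^{-1}$. Since $\sigma$ is holomorphic for both complex structures, the forms
\[
\Omega,\qquad \eta=\Omega(I\cdot,\cdot)=q^{-1}\gw_{K_2},\qquad F=-\Omega(J\cdot,\cdot)=\gw+p\eta
\]
are closed. With $m=q^{-2}dV$ they satisfy
\begin{equation}\label{wedge}
\Omega^2=\eta^2=F^2=2m,\qquad \gw^2=2q^2m,\qquad F^\circ=p\eta .
\end{equation}
From $d\gw=-dp\wedge\eta$ and $dp=\frac12q^2d\mu$ we get
\begin{equation}\label{lee}
\theta=\tfrac14[I,J]\,d\mu,\qquad |\theta|\le\tfrac12|\N\mu|,\qquad\langle\theta,d\mu\rangle=0 .
\end{equation}
If $p$ is constant, then $\gw,q\eta,q\Omega$ are closed and form a hyperK\"ahler triple. We write $\dv_m$ for the divergence with respect to $m$, so that $\dv_mY=\dv Y+p\,Y(\mu)$.

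The following identities are local computations. See \cite[Lemma 4.2]{SND} and \cite[Theorem 1.3]{AS}, and the transgression formula of \cite{AFSU} for the last statement.

\begin{lemma}\label{flowfacts}
Along the flow $\Omega$, $\eta$ and $m$ are constant, and $-2\theta^\sharp$ is the $\Omega$-Hamiltonian vector field of $\mu$. With $\xi=Jd\mu$,
\[
\del_tF=d\xi,\qquad \del_t\mu=\Delta\mu,\qquad\square\mu=0,\qquad \del_tp=\dv_m\N p .
\]
The form $d\xi$ is a constant multiple of the Bismut-Ricci form of $(g,I)$.
\end{lemma}

From now on we assume that $|\N\mu_0|$ is bounded. By \eqref{basic} and \eqref{lee}, $\Delta\mu$ is the trace of $d\xi$ with respect to $\gw_J$, so it is bounded in $\Cb$ on compact time intervals. Elliptic regularity at $t=0$ and integration in time show the same for $d\mu$. This justifies the maximum principle arguments below.

\subsection{An energy inequality}

Consider two nondegenerate structures $(g,I,J)$ and $(g',I,J')$ with the same $\Omega$. If $\lambda_1,\lambda_2$ are the eigenvalues of $g$ relative to $g'$, then $\sqrt{\lambda_1\lambda_2}=q/q'$ and
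\[
\EE(g,g'):=\frac{\gw\wedge\gw'}{m}-2qq'=q'^2\bigl(\sqrt{\lambda_1}-\sqrt{\lambda_2}\bigr)^2\ge0 .
\]
If $|p|,|p'|\le1-\delta$, it follows that
\begin{equation}\label{pointwise}
|F-F'|_{g'}\le C(\delta)\bigl(\EE+\EE^{1/2}+|p-p'|\bigr).
\end{equation}
The next lemma is a quantitative form of a uniqueness argument of Donaldson \cite{Don}.

\begin{lemma}\label{energy}
Suppose that $|p|,|p'|\le1-\delta$, that $g$ and $g'$ are complete and uniformly equivalent, and that $F-F'=da$ with $a\in L^2$. Then
\[
\int_M\EE(g,g')\,m\le C(\delta)\int_M(p-p')^2m .
\]
The constant does not depend on the constant of equivalence.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. By \eqref{wedge},
\[
(F-F')^2=2\bigl((p-p')^2+(q-q')^2-\EE\bigr)m .
\]
Let $\chi_R\uparrow1$ be cutoff functions with $|d\chi_R|\le1/R$. Since $\EE$ is bounded, Stokes' theorem and \eqref{pointwise} give
\[
\Bigl|\int\chi_R^2(F-F')^2\Bigr|\le\frac{C'}{R}\Bigl(1+\int\chi_R^2\,\EE\,m\Bigr)^{1/2},
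\]
with $C'$ independent of $R$. Let $R\to\infty$ and use $|q-q'|\le C(\delta)|p-p'|$.
\end{proof}

\subsection{A mean value inequality}

The following is a local version of the Lelong-Jensen type estimate of Streets \cite[\S2.3]{SK}, and the proof follows his. Fix a smooth radial function $\chi\ge0$ supported in $B_1$, with $\int\chi\,dV_E=1$.

\begin{lemma}\label{green}
Let $\gw$ be a pluriclosed metric on $B_2$ with $\int_{B_2}\gw\wedge\gw_E\le C_0$ and $\Lambda_E\gw\le\Sigma$, where $\Sigma\ge3$. There is $C=C(C_0)$ with the following properties.
\begin{enumerate}
\item $\int_{B_\rho}\gw\wedge\gw_E\le C\rho^2$ for $\rho\le1$.
\item There is a measure $\kappa$ on $B_1$, depending only on $\gw$ and of mass at most $C\sqrt{\log\Sigma}$, such that $dd^cf+(d\gb)^{1,1}\ge-C_0\gw_E$ implies
\[
f(0)\le\int\chi f\,dV_E+C+\int|\gb|_{\gw}\,d\kappa .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
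We have $\int\gw\wedge dd^c\varphi=0$ for compactly supported $\varphi$. Take for $\varphi$ the function $\log(|z|^2+\rho^2)$, cut off in $B_2\setminus B_1$. This gives
\[
\int_{B_1}\gw\wedge dd^c\log(|z|^2+\rho^2)\le C .
\]
The form $dd^c\log(|z|^2+\rho^2)$ is positive, and is at least $c\rho^{-2}\gw_E$ on $B_\rho$. This proves (1). Let $\mathbf n=z/|z|$ be the radial vector field. Letting $\rho\to0$ gives
\begin{equation}\label{radial}
\int_{B_1}|z|^{-2}|\mathbf n|_\gw^2\,dV_E\le C .
\end{equation}

Let $G\ge0$ be the radial function supported in $B_1$ with $\Delta_EG=\chi-\delta_0$. It satisfies $|dG|_E\le C|z|^{-3}$, and
\[
f(0)-\int\chi f\,dV_E=-\int G\,dd^cf\wedge\gw_E\le C-\int dG\wedge\gb\wedge\gw_E .
\]
The last integrand is at most $C|z|^{-3}|\gb(I\mathbf n)|\,dV_E$ in absolute value, so we take $d\kappa=C|z|^{-3}|\mathbf n|_\gw\,dV_E$. By \eqref{radial} and Cauchy-Schwarz, the region $|z|\ge\Sigma^{-1}$ has mass at most $C\sqrt{\log\Sigma}$. The rest has mass at most $C\Sigma^{-1/2}$.
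\end{proof}

\section{A priori estimates}\label{estimates}

\subsection{Estimates using the angle function}

Put
\[
\ell(t)=\sup_M|\N\mu_t|_{g_t},\qquad Z=|\N^2\mu|+|\N\mu|^2,\qquad h=D_tg .
\]
We have $|\N I|+|\N J|\le C|\theta|$ and $\del_t\gw=(d\xi)^{1,1}$. Hence \eqref{lee} gives
\[
|H|\le C|\N\mu|,\qquad |\N H|+|h|\le CZ .
\]
For a family of $1$-forms $\ga$, the Bochner formula and $\HH\ge0$ give
\begin{equation}\label{bochner}
\square|\ga|^2\le-2|\N\ga|^2+2\langle(D_t-\Delta_d)\ga,\ga\rangle .
\end{equation}
If $D_t\ga=\Delta_d\ga$, then
\[
\square\dv\ga=-\langle h,\N\ga\rangle-\langle\dv h-\tfrac12d\tr h,\ga\rangle .
\]
By the Bianchi identity the Ricci tensor drops out of the last term, and so
\begin{equation}\label{divev}
|\square\dv\ga|\le CZ\bigl(|\N\ga|+|\N\mu||\ga|\bigr).
\end{equation}

These formulas apply to $\ga=d\mu$. As in \cite{SND}, \eqref{bochner} shows that $\ell$ is nonincreasing. With \eqref{duhamel} it also gives
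\begin{equation}\label{Zint}
\int_s^tP_{r,t}Z_r^2\,dr\le C\ell(s)^2\bigl(1+(t-s)\ell(s)^2\bigr).
\end{equation}
If $\mu_0$ is bounded, then $\sup|\mu_t-c|$ is nonincreasing for every constant $c$. Moreover $2(t-s)|\N\mu|^2+(\mu-c)^2$ is a subsolution, so
\begin{equation}\label{decay}
2(t-s)\,\ell(t)^2\le\sup_M(\mu_s-c)^2 .
\end{equation}

The next lemma lets us integrate by parts against the heat kernel without any bound on the metric. It is a dual form of the bound on the Fisher information of conjugate heat kernels known for Ricci flow \cite{Bam}; compare also \cite{BZ}.

\begin{lemma}\label{fisher}
Suppose that $s<t$ and $(t-s)\ell(s)^2\le A$. For every vector field $Y\in\Cb$,
\[
|P_{s,t}\dv_{g_s}Y|\le C(A)(t-s)^{-1/2}\bigl(P_{s,t}|Y|^2_{g_s}\bigr)^{1/2}.
\]
The same bound holds for $\dv_mY$, and for $\Lambda_sd\ga$ with $|\ga|_{g_s}$ in place of $|Y|_{g_s}$.
\end{lemma}

\begin{proof}
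Fix a point $x$ and let $E=P_{s,t}|Y|^2(x)$. Solve $D_r\ga=\Delta_d\ga$ on $[s,t]$ with $\ga_s=g_s(Y,\cdot)$. By \eqref{bochner} and \eqref{duhamel},
\[
P_{r,t}|\ga_r|^2(x)\le E,\qquad\int_s^tP_{r,t}|\N\ga_r|^2(x)\,dr\le E .
\]
Let $y(r)=P_{r,t}(\dv\ga_r)(x)$. By the second inequality, $|y(r)|\le C(t-s)^{-1/2}E^{1/2}$ for some $r\in[s,t]$. By \eqref{divev}, \eqref{Zint} and Cauchy-Schwarz,
\[
\int_s^t|y'|\,dr\le C(A)\ell(s)E^{1/2}\le C(A)(t-s)^{-1/2}E^{1/2}.
\]
This bounds $y(s)$. The other two expressions differ from a divergence by terms of size $C\ell(s)|Y|$ and $C\ell(s)|\ga|$.
\end{proof}

\begin{defn}
The solution is \emph{controlled} on $[0,T)$ if there is $C$ such that, for all $t<T$ and in every chart,
\[
\sup_M|\mu_t-\mu_0|\le C,\qquad\int_{B_2}S_t\,dV_E\le C .
\]
\end{defn}

We have $d\log q^2/d\mu=-p$, $dp/d\mu=q^2/2$ and $|\eta|_{g_0}=\sqrt2/q_0$. So the first condition implies, for all $s,t<T$,
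\begin{equation}\label{volume}
C^{-1}dV_0\le dV_t\le C\,dV_0,\qquad|(F_t-F_s)^\circ|_{g_0}\le C .
\end{equation}
In particular $S\ge C^{-1}$ and $S^{-1}g_0\le g_t\le CSg_0$.

\begin{lemma}\label{controlled}
The solution is controlled on $[0,T)$ if $T<\infty$. It is controlled on $[0,\infty)$ if $\mu_0$ is bounded and $\int_0^\infty\ell\,dt<\infty$.
\end{lemma}

\begin{proof}
By \eqref{divev} we have $|\square\Delta\mu|\le CZ^2$. If $T<\infty$, then \eqref{Zint} bounds $\del_t\mu=\Delta\mu$ on $[0,T)$. Hence $\mu_t-\mu_0$ is bounded in both cases.

Let $\zeta$ be a cutoff function on $B_3$ equal to $1$ on $B_2$, and let $y(t)=\int\zeta^2\gw_t\wedge\gw_E$. Since $|\xi|_E^2\le\ell^2\Lambda_E\gw_t$,
\[
|y'|=2\Bigl|\int\zeta\,d\zeta\wedge\xi\wedge\gw_E\Bigr|\le C\ell\,y^{1/2}.
\]
Thus $y$ is bounded, and \eqref{volume} gives the bound for $\int S_t$.
\end{proof}

\subsection{Estimates from the decomposed flow}

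In this subsection the solution is controlled on $[0,T)$. We adapt the decomposition of \cite{SBI} so that it can start at any time.

\begin{defn}\label{decdef}
A \emph{$B$-decomposition} at time $s$ is an identity
\[
\gw_s=\hat\gw+(d\gb_s)^{1,1}+dd^cf_s,\qquad\tfrac12\gw_0\le\hat\gw\le2\gw_0,
\]
together with a vector field $Y$, all in $\Cb$, such that
\[
|\gb_s|_{g_0}+|(d\gb_s)^\circ|_{g_0}+|Y|_{g_0}+|f_s-\dv_mY|\le B .
\]
\end{defn}

Fix such a decomposition and a number $\tau>0$ with $2\tau\ell(s)^2\le A$. Below, $C$ may depend on $A$, $B$, the initial data and the constant of control, but not on $s$ or $\tau$. Constants $C_\tau$ may also depend on $\tau$. We write
\[
U_{s,t}=(P_{s,t}S_s)^{1/2}.
\]

\begin{prop}\label{beta}
Extend $f_s$ by solving $\square f=\Lambda\hat\gw-2$. Then $\gb_s$ extends to a family of $1$-forms such that, for $s\le t\le s+2\tau$ and $t<T$,
\[
\gw_t=\hat\gw+(d\gb_t)^{1,1}+dd^cf_t,\qquad\del_tf=-\Lambda d\gb,\qquad|\gb_t|_{g_t}\le CU_{s,t}+C_\tau .
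\]
\end{prop}

\begin{proof}
Put
\[
\gb_t=\gb_s+\int_s^t\xi_r\,dr-d^c(f_t-f_s)-d\varphi_t ,
\]
where $\varphi_s=0$ and $\del_t\varphi=-\dv\gb+\gb(\theta^\sharp)$. This is an inhomogeneous heat equation for $\varphi$. The first identity follows from $\del_t\gw=(d\xi)^{1,1}$, and its trace gives the second. By Cartan's formula,
\[
D_t\gb=\xi+d^c\Lambda d\gb+d\dv\gb+i_{\theta^\sharp}d\gb .
\]

Let $b=(d\gb)^\circ=(d\gb_s)^\circ+(F_t-F_s)^\circ$. By \eqref{volume}, $|b|_{g_t}\le C$. Since $d^*{\star}d\gb=0$, we have $d^*d\gb=d^*\bigl((\Lambda d\gb)\gw+2b\bigr)$. So \eqref{basic} gives
\[
\Delta_d\gb=d\dv\gb+d^c\Lambda d\gb+(\Lambda d\gb)I\theta-2d^*b ,
\]
and therefore
\[
(D_t-\Delta_d)\gb=\xi+i_{\theta^\sharp}d\gb-(\Lambda d\gb)I\theta+2d^*b .
\]
Now $\langle d^*b,\gb\rangle=\langle b,d\gb\rangle+\dv V$, where $V$ is a contraction of $b$ with $\gb$. Thus $|V|\le C|\gb|$. We insert this in \eqref{bochner} and absorb the terms containing $\N\gb$, which yields
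\[
\square|\gb|^2\le C\ell(s)^2|\gb|^2+C+4\dv V .
\]

Fix $(x,t)$ and let $y(r)=\bigl(1+P_{r,t}|\gb_r|^2(x)\bigr)^{1/2}$. By \eqref{duhamel} and Lemma \ref{fisher},
\[
y'\le C\ell(s)^2y+C+C(t-r)^{-1/2}.
\]
Since $(t-s)\ell(s)^2\le A$ and $y(s)\le1+BU_{s,t}(x)$, the estimate follows.
\end{proof}

\begin{prop}\label{key}
Let $s\le t\le s+2\tau$ with $t<T$, and use a chart centered at $x$. Let $\kappa$ be the measure given by Lemma \ref{green} for $\gw_t$. Then
\begin{multline}\label{keyineq}
P_{s,t}f_s(x)+\frac12\int_s^tP_{r,t}S_r(x)\,dr\\
\le C_\tau+C\int_s^t\!\!\int_{B_1}S_r^{1/2}U_{s,r}\,dV_E\,dr+\int_{B_1}(CU_{s,t}+C_\tau)\,d\kappa .
\end{multline}
\end{prop}

\begin{proof}
By \eqref{duhamel} the left side is at most $f_t(x)+4\tau$. In view of Lemma \ref{green}(2) and Proposition \ref{beta}, it remains to bound $\int\chi f_t\,dV_E$.

Integration by parts and Definition \ref{decdef} give $|\int\chi f_s\,dV_E|\le C$. Next, $dV_r=(q_r/q_0)^2dV_0$, where $|d\log q_r|_{g_r}$ and $|d\log q_0|_{g_0}$ are bounded. So the $g_r$-gradient of $\chi\,dV_E/dV_r$ is at most $CS_r^{1/2}$. Using \eqref{basic} and integrating by parts,
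\[
\frac{d}{dr}\int\chi f_r\,dV_E=-\int\chi\,\Lambda d\gb\,dV_E\le C\int_{B_1}S_r^{1/2}|\gb_r|_{g_r}\,dV_E .
\]
Insert the bound for $\gb$, use $\int_{B_1}S_r^{1/2}dV_E\le C$, and integrate in $r$.
\end{proof}

\subsection{Estimates uniform in time}

In this subsection the solution is controlled on $[0,\infty)$, $\mu_0$ is bounded, and $g_0$ has positive injectivity radius. Let $\Delta_0$ be the Hodge Laplacian of $g_0$ and $\Delta_0''=-(\delb\delb^*+\delb^*\delb)$ its Dolbeault Laplacian. For $0<r\le1$, the $j$-th derivatives of the kernels of $e^{r\Delta_0}$ and $e^{r\Delta_0''}$ satisfy the standard bounds $C_jr^{-2-j/2}e^{-d^2/C_jr}$. We consider the following condition:
\begin{equation}\label{tight}
\{e^{\Delta_0}F_t\}_{t\ge0}\ \text{ is totally bounded in the norm }\ \sup_M|\cdot|_{g_0}.
\end{equation}

\begin{lemma}\label{restart}
If \eqref{tight} holds, there is $B$ such that a $B$-decomposition exists at every time.
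\end{lemma}

\begin{proof}
All norms and adjoints in this proof refer to $g_0$. By \eqref{tight} there are finitely many times $s_i$ with the following property. For each $s$ there is $i$ such that, for $\Gamma=F_s-F_{s_i}$, the form $\hat\gw=\gw_0+(e^{\Delta_0}\Gamma)^{1,1}$ lies between $\frac12\gw_0$ and $2\gw_0$.

Let $a_i=\int_0^{s_i}\xi\,dt$. These finitely many forms lie in $\Cb$. As $\Gamma$ is closed,
\[
F_s=F_0+e^{\Delta_0}\Gamma+d(a_i+a),\qquad a=\int_0^1d^*e^{r\Delta_0}\Gamma\,dr .
\]
By Lemma \ref{green}(1) and \eqref{volume}, the average of $|\Gamma|$ over any ball of radius $\rho\le1$ is at most $C\rho^{-2}$. By the kernel bounds, the average of $|d^*e^{r\Delta_0}\Gamma|$ over such a ball is at most $Cr^{-1/2}(r+\rho^2)^{-1}$. Hence the average of $|a|$ is at most $C\rho^{-1}$.

Let $\ga=a^{0,1}$. The last bound gives $|e^{r\Delta_0''}\ga|\le Cr^{-1/2}$ for $r\le1$. Also $\delb\ga=(\Gamma-e^{\Delta_0}\Gamma)^{0,2}$ is bounded, by \eqref{volume}. Therefore
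\[
\ga=\delb\delb^*\ga_1+\ga_2,\qquad\ga_1=\int_0^1e^{r\Delta_0''}\ga\,dr,\qquad
\ga_2=e^{\Delta_0''}\ga+\int_0^1\delb^*e^{r\Delta_0''}\delb\ga\,dr,
\]
with $|\ga_1|+|\ga_2|\le C$. For a complex function $u$ one has $2\operatorname{Re}\delb u=d\operatorname{Re}u+d^c\operatorname{Im}u$. So we may take
\[
f_s=\operatorname{Im}\delb^*\ga_1,\qquad\gb_s=a_i+2\operatorname{Re}\ga_2 .
\]
Then $(d\gb_s)^\circ=(da_i+da)^\circ$ is bounded. The function $f_s$ is the $g_0$-divergence of a bounded vector field $Y$, so it differs from $\dv_mY$ by a bounded function.
\end{proof}

\begin{prop}\label{uniform}
If \eqref{tight} holds, then on $[0,\infty)$ the metrics $g_t$ are uniformly equivalent to $g_0$ and uniformly bounded in $\Cb$.
\end{prop}

\begin{proof}
Let $\tau\ge1$ be a constant to be chosen. For $T'<\infty$ set
\[
N=1+\sup_{x\in M,\ t\le T'}\ \int_{\max(t-\tau,0)}^tP_{r,t}S_r(x)\,dr .
\]
By Lemma \ref{regularity} and \eqref{duhamel},
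\begin{equation}\label{logS}
\log S_t\le P_{s,t}\log S_s+C\int_s^tP_{r,t}S_r\,dr .
\end{equation}
If $t\le\tau$, take $s=0$. Otherwise use $\log S\le S$ and average over $s\in[t-\tau,t]$. In both cases $\log S_t\le CN$ for $t\le T'$, with $C$ independent of $\tau$. So the measure $\kappa$ in \eqref{keyineq} has mass at most $CN^{1/2}$.

By \eqref{decay} there is $t_\tau\ge2\tau$ such that $2\tau\ell(t-2\tau)^2\le1$ for $t\ge t_\tau$. Times $t\le t_\tau$ contribute at most $C_\tau$ to $N$. Let $t\in[t_\tau,T']$. For each $s\in[t-2\tau,t-\tau]$ apply \eqref{keyineq} to the decomposition of Lemma \ref{restart}, with $A=1$. Since $|Y|^2_{g_s}\le CS_s$ and $t-s\ge1$, Lemma \ref{fisher} gives
\[
P_{s,t}f_s(x)\ge-C-CU_{s,t}(x).
\]
After this substitution, \eqref{keyineq} no longer involves the decomposition, and we average it over $s$.

For $r\in[t-2\tau,t]$, the semigroup property gives $\int_{t-2\tau}^rP_{s,r}S_s\,ds\le2N$. Hence, at every point,
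\[
\frac1\tau\int_{t-2\tau}^{\min(r,t-\tau)}U_{s,r}\,ds\le\Bigl(\frac{2N}{\tau}\Bigr)^{1/2}.
\]
The measure $\kappa$ does not depend on $s$, and $\int_{B_1}S_r^{1/2}dV_E\le C$. The averaged inequality therefore gives
\[
\int_{t-\tau}^tP_{r,t}S_r(x)\,dr\le C_\tau N^{1/2}+C\tau^{-1/2}N .
\]
Thus $N\le C_\tau N^{1/2}+C\tau^{-1/2}N$. Choose $\tau$ with $C\tau^{-1/2}\le\frac12$. Then $N$, and hence $S$, is bounded independently of $T'$. Now apply \eqref{volume} and Lemma \ref{regularity}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{iso}}\label{proofs}

\subsection{Long time existence}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that the maximal time $T$ is finite. The solution is controlled by Lemma \ref{controlled}. At $s=0$ use the decomposition with $\hat\gw=\gw_0$ and $\gb_0=f_0=Y=0$. Take $2\tau=T$ and $A=T\ell(0)^2$. Then $U_{0,r}=\sqrt2$, so \eqref{logS} and \eqref{keyineq} give
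\[
\sup_M\log S_t\le C+C\sqrt{\log\bigl(3+\sup\nolimits_MS_t\bigr)}
\]
for all $t<T$, with $C$ independent of $t$. Hence $S$ is bounded. By \eqref{volume}, \eqref{lee} and Lemma \ref{regularity}, the bounds of Lemma \ref{short} are uniform on $[0,T)$. This contradicts $T<\infty$.
\end{proof}

\subsection{Convergence for finite energy}

Assume the hypotheses of Theorem \ref{main}(2) or of Theorem \ref{iso}, and put $w=p-p_\infty$. The function $w_0$ is Lipschitz and lies in some $L^k$, and unit balls have volume bounded below. So $w_0$ tends to zero at infinity. Hence $\mu_0$ is bounded, the flow exists for all time, and $|p_t|\le\sup|p_0|<1$.

By Lemma \ref{flowfacts}, $w$ solves $\del_tw=\dv_m\N w$. The solution operator of this equation is Markov and preserves the fixed measure $m$. So $\int\Phi(w_t)\,m$ is nonincreasing for every convex $\Phi\ge0$. If $w_0\in L^2$ we also have
\begin{equation}\label{dirichlet}
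2\int_0^\infty\!\!\int_M|\N w|_{g_t}^2\,m\,dt\le\int_Mw_0^2\,m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $M$ is compact, we take for $p_\infty$ the $m$-average of $p$. By \eqref{dirichlet}, the primitive $\int_s^t\xi\,dr$ of $F_t-F_s$ lies in $L^2$. So Lemma \ref{energy} gives, for all $s$ and $t$,
\begin{equation}\label{cauchy}
\int_M\EE(g_t,g_s)\,m\le C\|w_t-w_s\|_{L^2}^2\le C .
\end{equation}
Since $S_t\le C(1+\EE(g_t,g_0))$, the solution is controlled on $[0,\infty)$.

\emph{Step 1: $w_t\to0$ in $L^2$.} Suppose first that $M$ is noncompact. Then \eqref{isop} holds with $\nu=1$. Indeed, consider balls of a fixed small radius. If $U$ fills less than half of each ball, sum the relative isoperimetric inequalities over a cover. Otherwise $U$ fills exactly half of some ball, and then $\Area(\del U)\ge c$.

For $\delta>0$ let $u_t=(|w_t|-\delta)_+$. The set $\{u_t>0\}$ is bounded and has volume at most $C\delta^{-2}$. By the coarea formula and \eqref{cauchy},
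\[
\int u_t\,m\le C_\delta\int|du_t|_{g_0}\,m\le C_\delta\Bigl(\int|\N w|^2_{g_t}m\Bigr)^{1/2}\Bigl(\int_{\{u_t>0\}}S_t\,m\Bigr)^{1/2}
\le C_\delta\Bigl(\int|\N w|^2_{g_t}m\Bigr)^{1/2}.
\]
The left side is nonincreasing, so it tends to $0$ by \eqref{dirichlet}. The function $\Phi_\delta(w)=w^2-(|w|-\delta)_+^2$ is convex, and $u_t\le2$. Hence
\[
\limsup_{t\to\infty}\int w_t^2\,m\le\int\Phi_\delta(w_0)\,m ,
\]
and the right side tends to $0$ with $\delta$. If $M$ is compact, apply the same estimate to $w_t$ itself, using the $L^1$ Poincar\'e inequality.

\emph{Step 2: condition \eqref{tight} holds.} Let $\epsilon\in(0,1)$. By Step 1, choose $s$ with $\|w_t-w_s\|_{L^2}\le\epsilon$ for all $t\ge s$. By \eqref{pointwise} and \eqref{cauchy}, $F_s-F_0$ lies in $L^2\cap\Cb$, so it tends to zero at infinity. In particular $g_s$ is close to $g_0$ outside a compact set. On unit balls far enough out, \eqref{pointwise} and \eqref{cauchy} now give
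\[
\int_{B(x,1)}|F_t-F_0|_{g_0}\,m\le C\epsilon\qquad\text{for all }t\ge s,
\]
with $C$ independent of $\epsilon$. On arbitrary unit balls these integrals are uniformly bounded. So the forms $e^{\Delta_0}(F_t-F_0)$, $t\ge s$, are bounded in $C^1$, and are $O(\epsilon)$ outside a fixed compact set. By Arzel\`a-Ascoli they have a finite $C\epsilon$-net. The times $t\le s$ contribute a compact path. This proves \eqref{tight}.

\emph{Step 3: convergence.} By Proposition \ref{uniform}, the metrics $g_t$ are uniformly equivalent and bounded in $\Cb$. Then \eqref{pointwise} and \eqref{cauchy} give $\|F_t-F_s\|_{L^2}\le C\|w_t-w_s\|_{L^2}$. So $F_t-F_0$ converges in $L^2$, and by interpolation it converges uniformly with all derivatives. The same follows for $g_t$ and $J_t$, which are determined algebraically by $F_t$, $I$ and $\Omega$. The limit has $p\equiv p_\infty$, so it is hyperK\"ahler.
\end{proof}

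\subsection{Convergence under an isoperimetric inequality}

\begin{lemma}\label{rate}
Under the hypotheses of Theorem \ref{iso} with $k<\nu$, we have $\ell(t)\le Ct^{-(\nu+k)/2k}$.
\end{lemma}

\begin{proof}
By \eqref{decay}, $\ell(t)\le Ct^{-1/2}$. So Lemma \ref{fisher} applies on every interval $[s,2s]$ with a uniform constant. Fix $x$ and $s\ge1$, and write $Pv=P_{s,2s}v(x)=\int vu\,m$.

For $0\le r\le s$ let $y(r)=P(\Lambda_s\gw_r)$. Since $|\xi_r|^2_{g_s}\le\ell(r)^2\Lambda_s\gw_r$, Lemma \ref{fisher} gives
\[
|y'(r)|=|P(\Lambda_sd\xi_r)|\le Cs^{-1/2}\ell(r)\,y(r)^{1/2}.
\]
We have $y(s)=2$ and $\int_0^s\ell\,dr\le Cs^{1/2}$, so $PS_s=y(0)\le C$. Applying Lemma \ref{fisher} again, $|P\dv_mY|\le Cs^{-1/2}$ for all compactly supported $Y$ with $|Y|_{g_0}\le1$. That is,
\begin{equation}\label{TV}
\int_M|du|_{g_0}\,m\le Cs^{-1/2}.
\end{equation}

Let $W(s)=\sup|w_s|\le2$, and recall that $\|w_s\|_{L^k}\le C$. If $U$ has volume $v$, then \eqref{isop} gives
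\[
\int_U|w_s|\,m\le C(1+v)^{1/\nu}\min\bigl(W(s),v^{-1/k}\bigr)\Area(\del U)\le CW(s)^{1-k/\nu}\Area(\del U).
\]
Apply this to the superlevel sets of $\chi_Ru$, with $\chi_R$ as in Lemma \ref{energy}, and let $R\to\infty$. The coarea formula and \eqref{TV} yield $P|w_s|\le Cs^{-1/2}W(s)^{1-k/\nu}$.

Let $\mu_\infty$ correspond to $p_\infty$. Since $\square\mu=0$ and $|\mu-\mu_\infty|$ is comparable to $|w|$, we obtain
\[
W(2s)\le Cs^{-1/2}W(s)^{1-k/\nu}.
\]
So $\tilde W(s)=s^{\nu/2k}W(s)$ satisfies $\tilde W(2s)\le C\tilde W(s)^{1-k/\nu}$, and is therefore bounded. The lemma follows from \eqref{decay} with $s=t/2$ and $c=\mu_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso} for $k<\nu$]
By Lemma \ref{rate}, $\ell$ is integrable, so the solution is controlled by Lemma \ref{controlled}. Since $|\xi|_{g_0}\le C\ell S^{1/2}$, the kernel bounds give
\[
|\del_te^{\Delta_0}F|_{g_0}=|de^{\Delta_0}\xi|_{g_0}\le C\ell .
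\]
Thus \eqref{tight} holds and Proposition \ref{uniform} applies. Interior estimates for the equation $D_td\mu=\Delta_dd\mu$ give $\|d\mu_t\|_{C^j}\le C_j\ell(t-1)$. Integrating $\del_tF=d\xi$ gives convergence at the stated rate, and the limit has constant $p$.

Let $\psi_t$ be the flow of the Hamiltonian vector field $2\theta^\sharp$. Then $\psi_t^*J_t=J_0$. By \eqref{lee} this vector field is integrable in time in every $C^j$. So $\psi_t$ converges smoothly to a diffeomorphism $\psi$, and $\psi^*J_\infty=J_0$.
\end{proof}

\subsection{Failure at the endpoint}

\begin{proof}[Proof of the last statement of Theorem \ref{iso}]
Let $(g,I,J,K)$ be the Taub-NUT structure on $\mathbb R^4$. Let $(x_1,x_2,x_3)$ be the moment map of its circle action, with generator $X$, and let $r=|x|$. The metric has bounded geometry and positive injectivity radius. It is roughly isometric to $\mathbb R^3$, so it satisfies \eqref{isop} with $\nu=3$ \cite{Kan,CF}.

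Here $\Omega=\gw_K$, $\eta=\gw_J$ and $F=\gw_I$. If a diffeomorphism $\phi$ preserves $\gw_K$ and $\phi^*\gw_I$ tames $I$, Joyce's construction gives a generalized K\"ahler structure with the same $I$ and $\Omega$, and with $F=\phi^*\gw_I$ \cite[\S2.4]{AS}.

The $\gw_K$-Hamiltonian vector field of $x_2$ is $\pm IX$. Its time one map $\Psi$ preserves $I$, $\Omega$ and $\eta$. It fixes the origin, where its differential has eigenvalues $e^{\pm c}$ with $c>0$. So the hyperK\"ahler metrics $(\Psi^n)^*g$ are unbounded at the origin. At infinity $|\N x_2|\le1$ and $|\N^jx_2|=O(r^{-2})$ for $j\ge2$. Hence, for each $n$, $(\Psi^n)^*\gw_I-\gw_I$ and all its derivatives are $O(r^{-2})$.

Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\phi_R$ be the time one map of the Hamiltonian $\zeta(\log r/\log R)\,x_2$. This Hamiltonian has bounded gradient, and its higher derivatives are $O(1/(r\log R))$. Also $\phi_R$ is the identity for $r\le R$ and equals $\Psi$ for $r\ge R^2+C$.

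Set $F^0=\gw_I$ and $F^n=\phi_{R_n}^*F^{n-1}$, for a rapidly increasing sequence $R_n$. Then $F^n=(\Psi^n)^*\gw_I$ for $r\ge R_n^2+C$, so the corresponding angle $p^n$ vanishes there. The difference $F^n-F^{n-1}$ is supported in $r\ge R_n$, and it and its derivatives are $O(1/(r\log R_n))$, with constants independent of $R_n$. So, as $R_n\to\infty$, it tends to zero in $\Cb$, and
\[
\|p^n-p^{n-1}\|^3_{L^3}\le\frac{C_n}{(\log R_n)^3}\int_{R_n}^{R_n^2+C}\frac{dr}{r}\longrightarrow0 .
\]

The closed form $F^n-(\Psi^n)^*\gw_I$ has compact support in $\mathbb R^4$, so it has a compactly supported primitive. By Theorem \ref{main}(2) and Lemma \ref{energy}, the flow $g^n_t$ starting from $F^n$ converges to $(\Psi^n)^*g$.

We now fix the sequence inductively. Given $R_n$, choose $t_n>t_{n-1}+1$ with $|g^n_{t_n}-(\Psi^n)^*g|_g\le1$ at the origin. By Lemma \ref{short}, we can then choose $R_{n+1}$ so large that
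\[
\|F^{n+1}-F^n\|_{C^n}+\|p^{n+1}-p^n\|_{L^3}+\sup_{t\le t_n}\|g_t^{n+1}-g_t^n\|_{C^0}\le2^{-n-10}.
\]
The forms $F^n$ converge in $\Cb$ to a nondegenerate structure of bounded geometry, uniformly equivalent to $g$, with $p\in L^3$. By continuous dependence its flow satisfies $|g_{t_n}-(\Psi^n)^*g|_g\le2$ at the origin for every $n$. So $g_t$ is unbounded there.
\end{proof}

\end{document}
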